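\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmargin=2cm,vmargin={2cm,2cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{ex}[theo]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\Tg}{T^{\mathrm{gr}}}
\newcommand{\hH}{\widehat{\mathrm{H}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
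\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ch}{\operatorname{ch}}

\title[Endotrivial modules over pointed Hopf algebras]{Endotrivial modules over pointed Hopf algebras and their Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{16T05, 17B37, 16G10, 20C20}
\keywords{Hopf algebra, Nichols algebra, Drinfeld double, small quantum group, endotrivial module, stable equivalence}

\begin{abstract}
We prove an analogue of Dade's theorem for the Hopf algebras built from finite dimensional Nichols algebras of diagonal type, and for their Drinfeld doubles. The group of endotrivial modules is always finitely generated and abelian, and in rank at least three every endotrivial module is, up to projective summands, a syzygy of a one-dimensional module. This also holds for the small quantum groups of rank two at roots of unity of odd order, but not for all algebras of rank two. In characteristic zero, our results apply to all basic Hopf algebras with abelian character group and to the pointed Hopf algebras classified by Andruskiewitsch and Schneider. As an application, we determine the stable auto-equivalences of Morita type of the Nichols algebras of rank at least three.
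\end{abstract}

\maketitle

\section*{Introduction}

A module over a finite dimensional Hopf algebra $H$ is endotrivial if it is invertible for the tensor product, up to projective summands. These modules form a group $T(H)$, which sits inside the units of the stable Green ring and acts on the stable category by auto-equivalences. The obvious examples are the syzygies of one-dimensional modules, and we call these \emph{standard}. Dade proved that an abelian $p$-group has no others \cite{D}. Most abelian $p$-groups have wild representation type, so this is a classification inside a module category which cannot itself be classified. It is the foundation of the theory for finite groups (see \cite{CT}).

Carlson and Nakano extended the theory to finite group schemes, where they determined the endotrivial modules for Frobenius kernels of Borel subgroups and raised the question of finite generation \cite{CN1,CN2}. There are also results for Lie superalgebras \cite{T} and for subalgebras of the Steenrod algebra \cite{AP,PY}. In all these cases the tensor product is symmetric. The group $T(H)$ is considered for general Hopf algebras in \cite{NVY}, but few computations are available. Erdmann, Green, Snashall and Taillefer pointed out this gap in \cite{EGST}, and settled the case of the Drinfeld doubles $\D(\Lambda_{n,d})$ of the generalised Taft algebras. There the indecomposable endotrivial modules are the syzygies of the simple modules of dimension $1$ or $d-1$. Their proof uses the list of all indecomposable modules, which is available because these algebras are tame.

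The Taft algebras are the rank one members of a large family, the bosonisations $\B\#k\Gamma$ of finite dimensional Nichols algebras $\B$ over finite abelian groups $\Gamma$. Linking such algebras together produces their Drinfeld doubles and the small quantum groups $u_q(\mathfrak g)$. Almost all of these algebras are wild, and as far as we know $T(H)$ has not been determined even for $u_q(\mathfrak{sl}_3)$.

In this paper we treat the whole family, in any characteristic. We prove that \emph{$T(H)$ is always a finitely generated abelian group, and that in rank at least three every endotrivial module is standard} (Theorems \ref{thm:bos} and \ref{thm:link}). The bound on the rank is sharp. In characteristic zero, classification theorems turn this into statements about basic Hopf algebras with abelian character group, their Drinfeld doubles, and pointed Hopf algebras whose group of group-like elements is abelian of order prime to $210$ (Corollaries \ref{cor:basic} and \ref{cor:pointed}). We also obtain $T(u_q(\mathfrak g))\cong\zz$ for every semisimple Lie algebra $\mathfrak g$ of rank at least two, under the usual conditions on $q$ (Corollary \ref{cor:uq}).

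The proof has three steps. First, an endotrivial module can be graded by the root lattice, and its restriction to each root vector is endotrivial over a Taft algebra, although this Taft algebra is usually not a Hopf subalgebra. This attaches to each root an affine line parallel to it. Second, the module is standard if and only if these lines are concurrent. A character computation shows that any two of them meet, and lines which meet pairwise are concurrent or coplanar. This accounts for the condition on the rank. Third, the links are removed one at a time by a dimension shifting argument. We use neither support varieties nor the list of Nichols algebras of diagonal type.

Some of the ideas have precedents. The rigidity argument which produces gradings goes back to Dade and Puig, in the form given in \cite{CN2}. Adams and Priddy \cite{AP} recognised invertible modules from the degrees of their Margolis homology, and Cline, Parshall and Scott \cite{CPS} tested injectivity of graded modules on root subgroups. Our last section adapts an argument of Carlson and Rouquier \cite{CR}.

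Some cases remain open. In rank two we determine $T(H)$ up to the value of its torsion-free rank, which we compute only under a condition on the heights of the roots and in one exceptional example. We do not consider non-abelian groups $\Gamma$. For pointed Hopf algebras outside the range of \cite{AS}, we treat modules only over the linkings of Definition \ref{def:link}.

The paper is organised as follows. Section \ref{sec:prelim} describes the algebras and reduces the problem to graded modules. Section \ref{sec:roots} studies restriction to root vectors. The main theorem is proved for bosonisations in Section \ref{sec:bos} and for linkings in Section \ref{sec:link}. Section \ref{sec:summary} collects the results and their consequences in characteristic zero. Finally, in Section \ref{sec:stable} we apply them to stable equivalences of Morita type.

Throughout, $k$ is an algebraically closed field and $\ot$ is taken over $k$. Algebras and modules are finite dimensional, and modules are left modules.

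\section{The algebras and their graded modules}\label{sec:prelim}

\begin{nota}
As in \cite{EGST}, the \emph{core} of a module over a self-injective algebra is the sum of its non-projective indecomposable summands. We write $X\simeq Y$ if $X$ and $Y$ have isomorphic cores. Maps between graded modules preserve degrees. The trivial module placed in degree $\mu$ is denoted by $k(\mu)$, and $k=k(0)$.
\end{nota}

\subsection{Endotrivial modules and gradings}
Let $H$ be a non-semisimple Hopf algebra, and let $\widehat H$ be its finite group of one-dimensional modules.

\begin{dfn}
An $H$-module $V$ is \emph{endotrivial} if there is a module $W$ with $V\ot W\simeq k\simeq W\ot V$. The classes of such modules under $\simeq$ form a group $T(H)$. We say that $V$ is \emph{standard} if $V\simeq\Omega^nS$ for some $n\in\zz$ and some one-dimensional module $S$.
\end{dfn}

Necessarily $W\simeq V^*$, so for quasi-triangular $H$ this is the definition used in \cite{EGST}. The core of $V$ is indecomposable, since $\sEnd(V)\cong\sEnd(k)=k$. The standard modules form the image of a homomorphism $\zz\times\widehat H\to T(H)$.

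Suppose that $H$ is graded, as a Hopf algebra, by a free abelian group $\Lambda$ of finite rank. The same definitions for graded modules give a group $\Tg(H)$. Recall that forgetting the grading preserves and reflects both indecomposability and projectivity \cite{GG}.

\begin{lemma}\label{lem:grade}
The map $\Tg(H)\to T(H)$ is surjective, and its kernel consists of the modules $k(\mu)$ for $\mu\in\Lambda$.
\end{lemma}

\begin{proof}
The torus $\TT=\Hom(\Lambda,k^\times)$ acts on $H$. Let $V$ be an indecomposable endotrivial module with inverse $W$, say $V\ot W\cong k\oplus P$, and let ${}^tV$ be the twist of $V$ by $t\in\TT$. As $P$ is projective, its inclusion in $V\ot W$ extends to an algebraic family of homomorphisms $P\to{}^tV\ot W$. These are injective, and hence split, for $t$ in a dense open set $\mathcal O$. For $t\in\mathcal O$ we get ${}^tV\ot W\simeq S$ with $S\in\widehat H$, so that ${}^tV\cong S\ot V$. Thus $\mathcal O$ meets only finitely many cosets of the stabiliser of the isomorphism class of $V$. Since $\TT=\mathcal O\mathcal O$, this stabiliser has finite index. It is therefore the whole of the divisible group $\TT$.

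The pairs $(t,\varphi)\in\TT\times GL(V)$ with $\varphi(hv)=t(h)\varphi(v)$ for all $h$ and $v$ form an algebraic group which maps onto $\TT$. A maximal torus of this group also maps onto $\TT$. Its weight spaces grade $V$ by a lattice containing $\Lambda$, compatibly with the grading of $H$. Since $V$ is indecomposable, only one coset of $\Lambda$ occurs, so $V$ can be graded by $\Lambda$. The same holds for the core of $W$. The graded cores of $V\ot W$ and $W\ot V$ are then of the form $k(\mu)$, so $V$ defines an element of $\Tg(H)$. The description of the kernel is clear.
\end{proof}

\subsection{Nichols algebras and root vectors}\label{sub:nichols}
We refer to \cite{HS} for background. Let $\Gamma$ be a finite abelian group whose order is invertible in $k$. Choose elements $g_1,\dots,g_\theta$ and characters $\chi_1,\dots,\chi_\theta$ of $\Gamma$, with $\theta\geqslant1$, and put $q_{ij}=\chi_j(g_i)$. They define a Yetter--Drinfeld module with basis $E_1,\dots,E_\theta$. We assume that its Nichols algebra $\B$ is finite dimensional, and we call $\theta$ the \emph{rank}. From now until the end of Section \ref{sec:bos}, $H$ is the bosonisation $\B\#k\Gamma$, in which
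\begin{equation}\label{eq:hopf}
gE_ig^{-1}=\chi_i(g)E_i,\qquad \Delta(g)=g\ot g,\qquad\Delta(E_i)=E_i\ot1+g_i\ot E_i\qquad(g\in\Gamma).
\end{equation}
It is graded by $\Lambda=\bigoplus_i\zz\alpha_i$, with $E_i$ in degree $\alpha_i$ and $\Gamma$ in degree $0$. For $\mu=\sum a_i\alpha_i$ we set $g_\mu=\prod g_i^{a_i}$ and $\chi_\mu=\prod\chi_i^{a_i}$.

The Weyl groupoid of $\B$ is finite. Fix a reduced expression $s_{i_1}\cdots s_{i_m}$ for its longest element, and put $w_j=s_{i_1}\cdots s_{i_j}$ and $\beta_j=w_{j-1}(\alpha_{i_j})$. The $\beta_j$ are the positive roots. They include all the $\alpha_i$, and $\beta_1=\alpha_{i_1}$. We need the following theorem of Heckenberger and Schneider (see \cite{HS1} or \cite[Chapter 14]{HS}).

\begin{prop}\label{prop:pbw}
There are elements $x_1,\dots,x_m$ of $\B$, of degrees $\beta_1,\dots,\beta_m$, with the following properties.
\begin{enumerate}[(a)]
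\item The subalgebra $C_j$ generated by $x_j$ is isomorphic to the Nichols algebra of $kx_j$. That is, $C_j=k[x_j]/(x_j^{N_j})$, where $N_j\geqslant2$ is minimal such that $1+q_j+\dots+q_j^{N_j-1}=0$, for $q_j=\chi_{\beta_j}(g_{\beta_j})$.
\item Multiplication identifies $C_j\ot\cdots\ot C_1$ with a right coideal subalgebra $A_j$ of $\B$, and $A_m=\B$.
\end{enumerate}
\end{prop}

We call $N_j$ the \emph{height} of $\beta_j$. For $l<j$, the root $-w_{j-1}^{-1}(\beta_l)$ is positive and is not a multiple of $\alpha_{i_j}$. Let $f_j(\mu)$ be the sum of the coefficients of the $\alpha_i$ with $i\neq i_j$ in $-w_{j-1}^{-1}(\mu)$. This gives a linear form $f_j\colon\Lambda\to\zz$ such that
\begin{equation}\label{eq:f}
f_j(\beta_j)=0\quad\text{and}\quad f_j(\beta_l)>0\ \text{ for }l<j.
\end{equation}
In particular, any two of the $\beta_j$ are linearly independent. For a graded space $V$, once $j$ is fixed, we write $V_{[d]}$ for the sum of the $V_\mu$ with $f_j(\mu)=d$. Then $(A_j)_{[d]}=0$ for $d<0$, and $(A_j)_{[0]}=C_j$.

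\begin{lemma}\label{lem:free}
The algebras $A_j$ are local and self-injective. For $j\geqslant2$, the multiplication maps $C_j\ot A_{j-1}\to A_j$ and $A_{j-1}\ot C_j\to A_j$ are bijective. Projective $H$-modules are free over $A_j$ and over $C_j$.
\end{lemma}

\begin{proof}
The algebra $A_j$ is connected graded, hence local. The smash product $A_j\#k\Gamma$ is a right coideal subalgebra of $H$. By Skryabin's theorem \cite[Theorem 6.1]{S}, it is a Frobenius algebra over which $H$ is free on each side. It follows that $A_j$ is self-injective and that $H$ is free over $A_j$. Therefore $A_j$ is projective, and so free of rank $N_j$, as a left $A_{j-1}$-module. Its top has dimension $N_j$ and maps onto $(A_j)_{[0]}=C_j$, so a basis of $C_j$ generates it freely. This gives the second bijection. The first is part of Proposition \ref{prop:pbw}, and it shows that $A_j$ is free over $C_j$.
\end{proof}

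If $A$ is one of the $A_j$ or $C_j$, the core of an $A\#k\Gamma$-module is also its core over $A$. Indeed, if the socle of $A$ does not annihilate the module, then there is a $\Gamma$-eigenvector $v$ which it does not annihilate, and $Av$ is a projective $A\#k\Gamma$-submodule.

\subsection{The rank one algebras}
The subalgebra $H_j=C_j\#k\Gamma$ of $H$ is itself a Hopf algebra of Taft type, for the coproduct $x_j\mapsto x_j\ot1+g_{\beta_j}\ot x_j$. In general it is not a Hopf subalgebra of $H$, so we denote its tensor product by $\odot$. Its indecomposable modules are uniserial of dimension at most $N_j$. Over $C_j$ we have
\begin{equation}\label{eq:period}
\Omega^2k(\mu)\simeq k(\mu+N_j\beta_j),\qquad\text{and}\qquad\Omega k(\mu)\simeq k(\mu+\beta_j)\ \text{ if }N_j=2.
\end{equation}

\begin{lemma}\label{lem:taft}
The following statements hold for graded $H_j$-modules.
\begin{enumerate}[(i)]
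\item If $X$ and $Y$ are not projective, then $X\odot Y$ is not projective.
\item Every endotrivial module is standard. In particular, $\Tg(H_j)$ is finitely generated and abelian.
\item If $S$ and $S'$ are one-dimensional of the same degree and $\Omega^nS\simeq\Omega^{n'}S'$, then $n=n'$ and $S\cong S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be indecomposable of dimension $a<N_j$. The square of the antipode is conjugation by $g_{\beta_j}^{-1}$, and the traces of $g_{\beta_j}^{\pm1}$ on $X$ are non-zero multiples of $1+q_j+\dots+q_j^{a-1}\neq0$. Hence $k$ is a summand of $X^*\odot X$, and $Y$ is a summand of $X^*\odot X\odot Y$. This proves (i).

If $X$ is endotrivial then, forgetting gradings and summing over the characters $\chi$ of $\Gamma$, we have
\[\sEnd_{C_j}(X)\cong\bigoplus_\chi\sHom_{H_j}(X\odot\chi,X)\cong\bigoplus_\chi\sHom_{H_j}(\chi,k)=k.\]
The left hand side has dimension $\min(a,N_j-a)$. So $a$ is $1$ or $N_j-1$, which gives (ii). Finally, for $n>0$ the degrees of $\Omega^nS$ lie in $\deg S+\zz_{>0}\beta_j$, and (iii) follows.
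\end{proof}

\section{Restriction of an endotrivial module to a root vector}\label{sec:roots}

In this section we embed $\Tg(H)$ in the product of the groups $\Tg(H_j)$. We begin by comparing the two tensor products. Note that the $V_{[d]}$ are $H_j$-submodules of any graded $H$-module $V$.

\begin{lemma}\label{lem:filt}
Fix $j$, and let $V$ and $W$ be graded $H$-modules. The graded $H_j$-module $(V\ot W)_{[e]}$ has a filtration with quotients $V_{[d]}\odot W_{[e-d]}$, for $d\in\zz$. If at most one of the $V_{[d]}$ is non-projective, then $V\ot W\simeq V\odot W$ over $H_j$.
\end{lemma}

\begin{proof}
We have $\Delta(x_j)\in(A_j\#k\Gamma)\ot H$. Consider a homogeneous term whose first factor has $f_j$-degree $0$. This factor lies in $x_j^rk\Gamma$ for some $r$, so the second factor has degree $(1-r)\beta_j$, and $r$ must be $0$ or $1$. Therefore
\[\Delta(x_j)\in x_j\ot1+g_{\beta_j}\ot x_j+\sum_{d>0}H_{[d]}\ot H_{[-d]}.\]
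The subspaces $\bigoplus_{d'\geqslant d}V_{[d']}\ot W_{[e-d']}$ give the required filtration. Projective $H_j$-modules are injective and form an ideal for $\odot$. So the quotients with a projective factor split off, and the last statement follows.
\end{proof}

\begin{prop}\label{prop:res}
Restriction to $H_j$ defines a group homomorphism $\Tg(H)\to\Tg(H_j)$.
\end{prop}

\begin{proof}
Let $V$ be a graded endotrivial module with inverse $W$. By Lemma \ref{lem:free} we have $V\ot W\simeq k$ over $H_j$. By Lemma \ref{lem:filt}, neither $V$ nor $W$ is projective over $H_j$. Let $a\leqslant b$ be the least and the greatest $d$ for which $V_{[d]}$ is not projective, and define $a'\leqslant b'$ in the same way for $W$.

Every quotient in the filtration of $(V\ot W)_{[a+a']}$ other than $V_{[a]}\odot W_{[a']}$ is projective. Hence $(V\ot W)_{[a+a']}\simeq V_{[a]}\odot W_{[a']}$, which is not projective by Lemma \ref{lem:taft}(i). It follows that $a+a'=0$. Similarly $b+b'=0$, and therefore $a=b$.

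Lemma \ref{lem:filt} now gives $V\ot V'\simeq V\odot V'$ over $H_j$ for all graded endotrivial $H$-modules $V$ and $V'$. Thus restriction is multiplicative, and it takes inverses to inverses.
\end{proof}

The next lemma allows us to pass from $A_{j-1}$ to $A_j$. It will be important that there is no hypothesis on $M_{[0]}$.

\begin{lemma}\label{lem:step}
Let $j\geqslant2$ and let $M$ be a graded $A_j$-module. Assume that $M\simeq k$ over $A_{j-1}$, and that $M_{[d]}$ is free over $C_j$ for all $d\neq0$. Then $M\simeq k$ over $A_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}, we may assume that $M$ has no projective summand. Write $M=k\oplus F$ as a graded $A_{j-1}$-module, with $F$ free, and suppose that $F\neq0$. Let $a$ and $b$ be the least and the greatest $f_j$-degrees of $F$. Since $A_{j-1}\neq k$, we have $a<b$ by \eqref{eq:f}. So $a<0$ or $b>0$.

If $a<0$, then $M_{[a]}=F_{[a]}$ is free over $C_j$, so $A_j\ot_{C_j}M_{[a]}$ is a non-zero free $A_j$-module. By Lemma \ref{lem:free}, the action map $A_j\ot_{C_j}M_{[a]}\to M$ is identified with $A_{j-1}\ot F_{[a]}\to F$. This is injective, because $F$ is free and $F_{[a]}$ meets its radical trivially. As $A_j$ is self-injective, $M$ has a projective summand, a contradiction.

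If $b>0$, we apply the same argument to the right $A_j$-module $\Hom_k(M,k)$, using the other bijection in Lemma \ref{lem:free}. Hence $F=0$.
\end{proof}

\begin{prop}\label{prop:detect}
A graded $H$-module $V$ such that $V\simeq k$ over every $C_j$ has a one-dimensional core. Consequently the homomorphism $\Tg(H)\to\prod_j\Tg(H_j)$ is injective, and $\Tg(H)$ is finitely generated and abelian.
\end{prop}

\begin{proof}
We have $A_1=C_1$ and $A_m=\B$, so the first statement follows from Lemma \ref{lem:step} by induction. A one-dimensional graded module is determined by its restriction to $H_1$, which gives injectivity. We conclude with Lemma \ref{lem:taft}(ii).
\end{proof}

\section{Endotrivial modules over bosonisations}\label{sec:bos}

Let $V$ be a graded endotrivial $H$-module. By Proposition \ref{prop:res} and Lemma \ref{lem:taft}, for each $j$ there are $n_j\in\zz$ and $\mu_j\in\Lambda$ such that $V\simeq\Omega^{n_j}k(\mu_j)$ over $C_j$.

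\begin{dfn}
The \emph{lines} of $V$ are the affine lines $\ell_j(V)=\mu_j+\cc\beta_j$ in $\Lambda\ot_\zz\cc$, for $1\leqslant j\leqslant m$.
\end{dfn}

The line $\ell_j(V)$ contains the degrees of the core of $V$ over $C_j$, so it is well defined. We have $\ell_j(\Omega V)=\ell_j(V)$, and $\ell_j(V\ot W)=\ell_j(V)+\ell_j(W)$ by Proposition \ref{prop:res}. All the lines of a standard module $\Omega^nS$ pass through $\deg S$.

To relate different lines we use the character $\ch V=\sum_\mu(\dim V_\mu)e^\mu\in\zz[\Lambda]$, viewed as a function of $z\in\Hom(\Lambda,\cc^\times)$. Put $p_j=\ch C_j=1+e^{\beta_j}+\dots+e^{(N_j-1)\beta_j}$. When $\ch V(z)\neq0$, we set
\[c_V(z)=\frac{1}{\ch V(z)}\sum_\mu(\dim V_\mu)\,z(\mu)\,\mu\ \in\ \Lambda\ot_\zz\cc.\]

\begin{lemma}\label{lem:meet}
If $p_j(z)=0$, then $\ch V(z)=(-1)^{n_j}z(\mu_j)$ and $c_V(z)\in\ell_j(V)$. In particular, any two lines of $V$ meet.
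\end{lemma}

\begin{proof}
The character of a graded free $C_j$-module is divisible by $p_j$. Therefore $\ch V=(-1)^{n_j}e^{\mu_j}+p_jr$ for some $r\in\zz[\Lambda]$, which gives the first claim. Let $\partial$ be the derivation $e^\mu\mapsto e^\mu\ot\mu$. Since $p_j(z)=0$, we have
\[(\partial\ch V)(z)=(-1)^{n_j}z(\mu_j)\mu_j+r(z)\,(\partial p_j)(z),\]
and $(\partial p_j)(z)\in\cc\beta_j$. Dividing by $\ch V(z)$ gives $c_V(z)\in\ell_j(V)$.

If $l\neq j$, the roots $\beta_l$ and $\beta_j$ are linearly independent, so $z(\beta_l)$ and $z(\beta_j)$ can be prescribed arbitrarily. We choose them such that $p_l(z)=p_j(z)=0$, and then $c_V(z)$ lies on both lines.
\end{proof}

\begin{prop}\label{prop:conc}
Assume that $\theta\geqslant2$. A graded endotrivial module is standard if and only if its lines have a common point.
\end{prop}

\begin{proof}
Let $\mu$ be a common point of the lines of $V$. Choose $l\neq1$ such that $\beta_l$ is a simple root, and write $\mu=\mu_1+t\beta_1=\mu_l+u\beta_l$. As $\beta_1$ and $\beta_l$ are part of a basis of $\Lambda$, the numbers $t$ and $u$ are integers, so $\mu\in\Lambda$.

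We claim that $N_1=2$ or $N_1$ divides $t$. By Lemma \ref{lem:meet},
\[z(\beta_1)^t=(-1)^{n_1+n_l}z(\beta_l)^u\qquad\text{whenever }p_1(z)=p_l(z)=0.\]
If $N_1\geqslant3$ and $\xi\in\cc$ is a primitive $N_1$-th root of unity, we may keep $z(\beta_l)$ fixed and take $z(\beta_1)$ to be $\xi$ or $\xi^2$. Hence $\xi^t=\xi^{2t}$, which proves the claim.

By \eqref{eq:period}, there is now an integer $n$ such that $V\simeq\Omega^nk(\mu)$ over $C_1$. Put $V'=\Omega^{-n}V\ot k(-\mu)$. Then $V'\simeq k$ over $A_1=C_1$, and $\ell_j(V')=\cc\beta_j$ for every $j$. Since $f_j(\beta_j)=0$, the $C_j$-module $V'_{[d]}$ is free for $d\neq0$. Lemma \ref{lem:step} shows inductively that $V'\simeq k$ over each $A_j$. So $V'$ has a one-dimensional core, and $V$ is standard. We have already noted the converse.
\end{proof}

\begin{theo}\label{thm:bos}
Let $H=\B\#k\Gamma$ have rank $\theta$ and $m$ positive roots. Then $T(H)$ is a finitely generated abelian group.
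\begin{enumerate}[(a)]
\item If $\theta\geqslant3$, every endotrivial module is standard and $T(H)\cong\zz\times\widehat H$.
\item If $\theta=2$, then $T(H)\cong\zz^s\times\widehat H$ with $1\leqslant s\leqslant m-1$. If $m=2$, or if the heights $N_1,\dots,N_m$ have a common divisor $N\geqslant3$, then every endotrivial module is standard and $s=1$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma \ref{lem:grade} we may work with graded modules, and the first statement follows from Proposition \ref{prop:detect}. If $\theta\geqslant2$, the map $\zz\times\widehat H\to T(H)$ is injective. Indeed, if $\Omega^nS\simeq k$ as graded modules, then comparing two lines gives $\deg S=0$, and Lemma \ref{lem:taft}(iii) gives $n=0$ and $S\cong k$.

(a) Let $\ell$, $\ell'$ and $\ell''$ be the lines of $V$ with directions $\alpha_1$, $\alpha_2$ and $\alpha_3$. By Lemma \ref{lem:meet}, $\ell$ and $\ell'$ meet in a point $\mu$ and span a plane $\Pi$. A line of $V$ which is not contained in $\Pi$ has at most one point in $\Pi$. It meets both $\ell$ and $\ell'$, so it passes through $\mu$. In particular $\ell''\cap\Pi=\{\mu\}$. A line of $V$ contained in $\Pi$ meets $\ell''$, so it also passes through $\mu$. Now apply Proposition \ref{prop:conc}.

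(b) The lines define a homomorphism from $\Tg(H)$ to $\bigl(\bigoplus_j\qq^2/\qq\beta_j\bigr)/\qq^2\cong\qq^{m-2}$. By Proposition \ref{prop:conc}, its kernel consists of the standard modules. Its image is finitely generated, hence free of rank at most $m-2$. This gives the structure of $T(H)$, and settles the case $m=2$.

Assume that $N\geqslant3$ divides all the heights, and let $1<j<m$. In rank two the indices $i_j$ alternate. So $-\beta_{j-1}=w_{j-1}(\alpha_{i_{j-1}})$ and $\beta_j$ form a basis of $\Lambda$, and $\beta_{j+1}=w_{j-1}s_{i_j}(\alpha_{i_{j-1}})=a\beta_j-\beta_{j-1}$ for some integer $a$. Let $z(\beta_j)=\xi$ be a primitive $N$-th root of unity, and let $z(\beta_{j-1})$ be an $N$-th root of unity other than $1$ and $\xi^a$. Then $p_{j-1}$, $p_j$ and $p_{j+1}$ all vanish at $z$. By Lemma \ref{lem:meet}, any three consecutive lines of $V$ are concurrent. Two consecutive lines have only one common point, so all the lines are concurrent.
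\end{proof}

For $\Gamma=1$ in characteristic $p$, the algebra $H$ is $k[E_1,\dots,E_\theta]/(E_1^p,\dots,E_\theta^p)$ with primitive generators, and we recover the infinitesimal form of Dade's theorem. The next example shows that (a) fails in rank two. It is analogous to the exception in type $A_2$ and characteristic $2$ found in \cite{CN1}.

\begin{ex}\label{ex:a2}
Let $\operatorname{char}k\neq2$ and $q_{11}=q_{22}=q_{12}q_{21}=-1$. The roots are $\alpha_1$, $\alpha_1+\alpha_2$ and $\alpha_2$, all of height $2$, and $x_2$ is a $q$-commutator of $E_1$ and $E_2$. Let $V$ be the uniserial module with basis $v$, $E_1v$, $E_2E_1v$, where $v$ has degree $0$. Its cores over $C_1$, $C_2$ and $C_3$ are $k(\alpha_1+\alpha_2)$, $k(\alpha_1)$ and $k$. The cores of the uniserial module $V^*$ have the opposite degrees. By Lemma \ref{lem:filt} and Proposition \ref{prop:detect}, both $V\ot V^*$ and $V^*\ot V$ have one-dimensional cores, so $V$ is endotrivial. The lines $\ell_1(V)$ and $\ell_3(V)$ meet at $\alpha_2$, which is not on $\ell_2(V)$. Hence $V$ is not standard, and $T(H)\cong\zz^2\times\widehat H$.
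\end{ex}

\section{Endotrivial modules over linked Hopf algebras}\label{sec:link}

We start with a general detection result. Let $U$ be a Hopf algebra graded by a lattice $\Lambda$, and fix a linear form $h\colon\Lambda\to\zz$. We call a graded module \emph{negative} if $h<0$ on all its degrees. For graded Hopf subalgebras $P^+$ and $P^-$ of $U$, put $M=U\ot_{P^+}k$ and $R=\Hom_{P^-}(U,k)$. The counit gives exact sequences of graded $U$-modules
\begin{equation}\label{eq:seq}
0\to K\to M\to k\to0\qquad\text{and}\qquad0\to k\to R\to Q\to0.
\end{equation}

\begin{prop}\label{prop:two}
Assume that $K$ and $Q$ are negative and that $P^-$ is not semisimple. If a graded endotrivial $U$-module $V$ satisfies $V\simeq k$ over both $P^+$ and $P^-$, then $V\simeq k$.
\end{prop}

\begin{proof}
Write $\hH^n(X)=\sHom_U(k,\Omega^{-n}X)$, using maps of degree zero. For $r\geqslant0$, put
\[Y_r=(Q\ot K)^{\ot r}\ot Q\qquad\text{and}\qquad X_r=Y_r\ot V.\]
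Then $X_r\simeq Y_r$ over $P^+$ and over $P^-$. For any $U$-module $X$ we have $M\ot X\cong U\ot_{P^+}X$ and $R\ot X\cong\Hom_{P^-}(U,X)$, and induction and coinduction preserve projectives. Hence $M\ot X_r\simeq M\ot Y_r$ and $R\ot X_r\simeq R\ot Y_r$. The modules on the right are negative, so
\begin{equation}\label{eq:van}
\hH^0(M\ot X_r)=0=\hH^0(R\ot X_r).
\end{equation}

The first sequence in \eqref{eq:seq} and the map $k\to R$ give a commutative square
\[\begin{array}{ccc}
\hH^0(X_r)&\xrightarrow{\ \delta\ }&\hH^1(K\ot X_r)\\
\big\downarrow&&\big\downarrow\\
\hH^0(R\ot X_r)&\longrightarrow&\hH^1(R\ot K\ot X_r)
\end{array}\]
whose horizontal maps are connecting homomorphisms. By \eqref{eq:van}, $\delta$ is injective and its image lies in the kernel of the right hand map. By the second sequence in \eqref{eq:seq}, this kernel is a quotient of $\hH^0(Q\ot K\ot X_r)=\hH^0(X_{r+1})$. Therefore $\dim\hH^0(X_r)\leqslant\dim\hH^0(X_{r+1})$. For large $r$ the module $X_r$ is negative, so $\hH^0(X_r)=0$. We deduce that $\hH^0(Q\ot V)=\hH^0(X_0)=0$.

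It follows that the restriction map $\hH^0(V)\to\hH^0(R\ot V)\cong\sHom_{P^-}(k,V)$ is surjective. So there is a map $v\colon k\to V$ which is a stable isomorphism over $P^-$. The inverse $W$ of $V$ satisfies the same hypotheses, and we obtain $w\colon k\to W$ in the same way. The map $v\ot w\colon k\to V\ot W\simeq k$ is stably non-zero over $P^-$, so it is a stable isomorphism over $U$. It factors through $v$, so $k$ is a summand of $V$. As the core of $V$ is indecomposable, $V\simeq k$.
\end{proof}

Now let $\B$ be as in Subsection \ref{sub:nichols}, with its generators indexed by a set $I$. For $J\subseteq I$, the $E_i$ with $i\in J$ generate a Nichols algebra $\B_J\subseteq\B$. Suppose that $I=I_1\sqcup\dots\sqcup I_c$, where $q_{ij}q_{ji}=1$ whenever $i$ and $j$ lie in different parts. Then $\B$ is the braided tensor product of the $\B_{I_a}$. The following notion is taken from the work of Andruskiewitsch and Schneider (see \cite{AS}).

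\begin{dfn}\label{def:link}
A \emph{linking} of $\B\#k\Gamma$ is a Hopf algebra $U$ of dimension $|\Gamma|\dim\B$, generated by $\Gamma$ and elements $E_i$ for $i\in I$ satisfying \eqref{eq:hopf}, such that the following conditions hold.
\begin{enumerate}[(a)]
\item For each $a$, the $E_i$ with $i\in I_a$ satisfy the relations of $\B_{I_a}$.
\item If $i$ and $j$ lie in different parts, then $E_iE_j-q_{ij}E_jE_i=\lambda_{ij}(1-g_ig_j)$ for some $\lambda_{ij}\in k$.
\item The pairs $\{i,j\}$ for which this element is non-zero, called the \emph{links}, are pairwise disjoint.
\end{enumerate}
The \emph{rank} $\theta$ of $U$ is $|I|$ minus the number of links.
\end{dfn}

Bosonisations are the linkings with no links. If $\{i,j\}$ is a link, then $\chi_i\chi_j=1$. Together with $q_{ij}q_{ji}=1$ this gives $q_{jj}=q_{ii}^{-1}$, so $\alpha_i$ and $\alpha_j$ have the same height. The Hopf algebra $U$ is graded by the lattice $\Lambda$ of rank $\theta$ obtained from $\bigoplus_{i\in I}\zz\alpha_i$ by imposing $\alpha_i+\alpha_j=0$ for each link.

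By (b), the multiplication map $\B_{I_1}\ot\dots\ot\B_{I_c}\ot k\Gamma\to U$ is surjective, for any order of the factors. It is therefore bijective, and the relations above are defining relations. It also follows that the subalgebra $U_J$ generated by $\Gamma$ and the $E_i$ with $i\in J$ is a linking of $\B_J\#k\Gamma$.

We call $J$ a \emph{transversal} if it is obtained from $I$ by deleting one element of each link. In this case $U_J=\B_J\#k\Gamma$ has rank $\theta$, and the $\alpha_i$ with $i\in J$ form a basis of $\Lambda$.

\begin{lemma}\label{lem:trans}
The restriction map $\Tg(U)\to\prod_J\Tg(U_J)$, where $J$ runs over the transversals, is injective.
\end{lemma}

\begin{proof}
We use induction on the number of links. Let $\{i,j\}$ be a link, with $i\in I_a$ and $j\in I_b$. The Hopf subalgebras $P^+=U_{I\setminus\{j\}}$ and $P^-=U_{I\setminus\{i\}}$ are non-semisimple linkings with the same lattice $\Lambda$ and one link fewer. Define $h(\alpha_i)=1$, $h(\alpha_j)=-1$ and $h(\alpha_l)=0$ for all other $l$.

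We have $U=\B_{I_b}P^+$. The algebra $\B_{I_b}$ lies in $h$-degrees $\leqslant0$, and its part of $h$-degree $0$ is contained in $P^+$. Hence $K$ is negative. In the same way, $U=P^-\B_{I_a}$ shows that $k\ot_{P^-}U$ is the sum of $k$ and of a space in positive $h$-degrees. Its dual is $R$, so $Q$ is negative. By Proposition \ref{prop:two}, $\Tg(U)$ embeds in $\Tg(P^+)\times\Tg(P^-)$, and the induction hypothesis applies to both factors.
\end{proof}

\begin{theo}\label{thm:link}
Let $U$ be a linking of rank $\theta$. Then $T(U)$ is a finitely generated abelian group.
\begin{enumerate}[(a)]
\item If $\theta\geqslant3$, every endotrivial module is standard and $T(U)\cong\zz\times\widehat U$.
\item If $\theta=2$, then $T(U)\cong\zz^s\times\widehat U$ for some $s\geqslant1$, and an endotrivial module is standard if and only if its restriction to $U_J$ is standard for every transversal $J$.
\end{enumerate}
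\end{theo}

\begin{proof}
The first statement follows from Lemmas \ref{lem:grade} and \ref{lem:trans} and Proposition \ref{prop:detect}. Assume that $\theta\geqslant2$. Let $V$ be a graded endotrivial module such that $V\simeq\Omega^{n_J}S_J$ over $U_J$ for each transversal $J$, with $S_J$ one-dimensional. We show that $V$ is standard.

Linked roots have the same height. So we can choose $z\in\Hom(\Lambda,\cc^\times)$ such that, for every $i\in I$, the number $z(\alpha_i)$ is a root of unity whose order is the height of $\alpha_i$. By Lemma \ref{lem:meet} applied to $U_J$, the point $c_V(z)$ lies on $\deg S_J+\cc\alpha_i$ for all $i\in J$. Hence $\deg S_J=c_V(z)$ is independent of $J$.

Two transversals which differ in just one link have an element $i$ in common, because $\theta\geqslant2$. Restricting to $U_{\{i\}}$ and using Lemma \ref{lem:taft}(iii), we see that they have the same $n_J$, and that $\Gamma$ acts on their modules $S_J$ by the same character. Any two transversals are joined by a sequence of such changes. After taking a syzygy and shifting degrees, we may therefore assume that over each $U_J$ the core of $V$ is one-dimensional of degree $0$, with $\Gamma$ acting by a fixed character $\chi$.

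Let $\{i,j\}$ be a link. Choose $J$ containing $i$, and let $v$ span a one-dimensional summand of $V$ over $U_J$. Then $E_iv=0$ and $v\notin E_iV$, whereas
\[\lambda_{ij}\bigl(1-\chi(g_ig_j)\bigr)v=E_iE_jv\in E_iV.\]
Hence $\chi(g_ig_j)=1$. So $\chi$ extends to a one-dimensional $U$-module $S$ on which all the $E_i$ vanish. By Lemma \ref{lem:trans}, we have $V\simeq S$.

We have shown that the quotient of $T(U)$ by the standard modules embeds in the product of the corresponding quotients of the $T(U_J)$. By Theorem \ref{thm:bos} and its proof, these are trivial if $\theta\geqslant3$ and free abelian if $\theta=2$. Finally, restriction to one $U_J$ shows that $\zz\times\widehat U\to T(U)$ is injective.
\end{proof}

\section{Description of the group of endotrivial modules}\label{sec:summary}

Table \ref{table} collects what we have proved. In the rest of this section, $k$ has characteristic zero. The Drinfeld double of a bosonisation $\B\#k\Gamma$ of rank $\theta$ is then a linking of rank $\theta$ over the group $\Gamma\times\widehat\Gamma$. It has $2\theta$ generators $E_i$, and each generator of $\B$ is linked to the corresponding generator of the dual Nichols algebra (see \cite{H}).

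\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|l|}
\hline
Rank of $U$&$T(U)$&Is every endotrivial module standard?\\\hline\hline
$1$, no link&finite abelian&Yes (Lemma \ref{lem:taft})\\\hline
$1$, one link&finitely generated abelian&Not always (\cite{EGST})\\\hline
$2$&$\zz^s\times\widehat U$&Not always (Example \ref{ex:a2}); see Theorems \ref{thm:bos}(b), \ref{thm:link}(b)\\\hline
$\geqslant3$&$\zz\times\widehat U$&Yes (Theorem \ref{thm:link})\\\hline
\end{tabular}
\medskip
\caption{Endotrivial modules over a linking $U$}\label{table}
\end{table}

\begin{cor}\label{cor:basic}
Let $H$ be a non-semisimple basic Hopf algebra such that $\widehat H$ is abelian, and put $\theta=\sum_{S\in\widehat H}\dim\Ext^1_H(k,S)$. Then $T(H)$ and $T(\D(H))$ are finitely generated abelian groups. If $\theta\geqslant3$, every endotrivial module over $H$ or over $\D(H)$ is standard.
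\end{cor}

\begin{proof}
The dual $H^*$ is pointed, with abelian group of group-like elements. Its coradically graded version is the bosonisation of a Nichols algebra by \cite{An}, and $H^*$ is a cocycle deformation of this bosonisation by \cite{AG}. The dual of such a bosonisation is again one. Hence the category of $H$-modules is monoidally equivalent to that of some $\B\#k\Gamma$, whose rank is $\theta$. Taking centres gives a monoidal equivalence for the Drinfeld doubles. These equivalences preserve endotrivial and standard modules, so Theorems \ref{thm:bos} and \ref{thm:link} apply.
\end{proof}

The integer $\theta$ is the number of arrows starting at each vertex of the quiver of $H$. It is equal to $1$ for the algebras $\Lambda_{n,d}$ of \cite{EGST}. Since modules and comodules over a Hopf algebra have equivalent centres, the corollary also covers the Drinfeld double of every non-semisimple pointed Hopf algebra with abelian group of group-like elements.

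\begin{cor}\label{cor:uq}
Let $\mathfrak g$ be a semisimple Lie algebra of rank at least two. Let $q$ be a root of unity of odd order $N>1$, with $N$ prime to $3$ if $\mathfrak g$ has a factor of type $G_2$. Then $T(u_q(\mathfrak g))$ is infinite cyclic, generated by $\Omega k$.
\end{cor}

\begin{proof}
The two Borel subalgebras of $u_q(\mathfrak g)$ are bosonisations of Nichols algebras in which every root has height $N$. The generators $E_i$ and $F_iK_i$ exhibit $u_q(\mathfrak g)$ as a linking, whose rank is that of $\mathfrak g$. By Theorems \ref{thm:bos} and \ref{thm:link}, every endotrivial module is standard. On a one-dimensional module we have $K_i^2=1=K_i^N$, so this module is trivial.
\end{proof}

We turn to modules over pointed Hopf algebras. Let $H$ be a non-semisimple pointed Hopf algebra whose group $\Gamma$ of group-like elements is abelian of order prime to $210$. By the classification of Andruskiewitsch and Schneider \cite{AS}, $H$ is one of the Hopf algebras $u(\D,\lambda,\mu)$. We recall what we need from their description.

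There is a Nichols algebra $\B$ of finite Cartan type, with generators indexed by a set $I$, such that $\dim H=|\Gamma|\dim\B$. We take the parts of $I$ to be the components of the Dynkin diagram. All the roots $\beta$ of a component have the same height $N_\beta>7$, and the Nichols algebra of the component is defined by the quantum Serre relations and the relations $x_\beta^{N_\beta}=0$. The Hopf algebra $u(\D,\lambda,0)$ is a linking of $\B\#k\Gamma$. The Hopf algebra $H$ has the same presentation, except that each $x_\beta^{N_\beta}$ is set equal to an element of $k\Gamma$ which is central in $H$.

\begin{cor}\label{cor:pointed}
Let $H$ be a non-semisimple pointed Hopf algebra whose group of group-like elements is abelian of order prime to $210$. Then $T(H)$ is a finitely generated abelian group. If $|I|\geqslant3$, or if $|I|=2$ and there is no link, then every endotrivial module is standard and $T(H)\cong\zz\times\widehat H$.
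\end{cor}

\begin{proof}
Let $V$ be an indecomposable endotrivial module, let $\beta$ be a root and put $N=N_\beta$. Choose $i$ in the component of $\beta$. The projective modules over the Hopf subalgebra generated by $\Gamma$ and $E_i$ are direct sums of modules induced from characters of $\Gamma$. Indeed, these induced modules have dimension $N$ and are indecomposable, since $g_i$ acts on each with $N$ distinct eigenvalues. So $N$ divides the dimension of every projective $H$-module, and $\dim V$ is prime to $N$.

The element $x_\beta^N$ is central and semisimple, so it acts on $V$ as a scalar. If this scalar were non-zero, $x_\beta$ would permute the eigenspaces of $g_\beta$ in orbits of length $N$, and $N$ would divide $\dim V$. Hence $V$ is annihilated by the ideal $\mathfrak I$ generated by all the $x_\beta^{N_\beta}$.

This is a Hopf ideal, because $u(\D,\lambda,0)$ is a Hopf algebra. It is generated by a central idempotent in $k\Gamma$. So the Hopf algebra $U=H/\mathfrak I$ is a direct factor of the algebra $H$, and $T(H)=T(U)$. Let $\overline\Gamma$ be the image of $\Gamma$ in $U$. As $H$ is free over $k\Gamma$, we have $\dim U=|\overline\Gamma|\dim\B$, so $U$ is a linking of $\B\#k\overline\Gamma$. Under the last hypothesis its rank is at least two. If the rank is two, then each $U_J$ has either two roots or roots of equal height $N>7$. The result follows from Theorems \ref{thm:bos} and \ref{thm:link}.
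\end{proof}

\section{Application to stable equivalences of Morita type}\label{sec:stable}

Here $k$ again has any characteristic. The \emph{stable Picard group} of the algebra $\B$ is the group of classes, under $\simeq$, of bimodules which induce stable auto-equivalences of Morita type. It contains the group $\Out(\B)$ of outer automorphisms, and the bimodule syzygies of $\B$, which are central and induce the functors $\Omega^n$. Its definition does not involve the coproduct.

\begin{theo}\label{thm:stpic}
Let $H=\B\#k\Gamma$ have rank $\theta\geqslant2$, and assume that every endotrivial $H$-module is standard, as is the case if $\theta\geqslant3$. Then the stable Picard group of $\B$ is $\zz\times\Out(\B)$.
\end{theo}

\begin{proof}
Let $L$ be an indecomposable bimodule inducing a stable equivalence of Morita type. We use two results of Linckelmann \cite[Theorem 2.1]{L}: the module $V=L\ot_\B k$ is indecomposable, and if it is simple then $L$ induces a Morita equivalence. We also use Rouquier's theorem \cite[Section 4]{R} that conjugation by $L$ preserves the identity component of $\Out(\B)$.

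By Rouquier's theorem, for each $t\in\TT$ there are an automorphism $\sigma$ of $\B$ and $\varphi\in GL(L)$ with $\varphi(ayb)=t(a)\varphi(y)\sigma(b)$ for $a,b\in\B$ and $y\in L$. As in Lemma \ref{lem:grade}, a maximal torus $\TT'$ of the group of triples $(t,\sigma,\varphi)$ maps onto $\TT$. It grades $L$ by a lattice containing $\Lambda$, compatibly with the usual grading of $\B$ on the left and with some grading on the right. After a shift, $V$ is graded by $\Lambda$. It becomes a graded $H$-module when $\Gamma$ acts on $V_\mu$ by $\chi_\mu$.

The inverse equivalence is induced by $\Hom_\B(L,-)$. The graded module $X=\Hom_\B(L,k)$ therefore satisfies $L\ot_\B X\simeq k$, up to a shift. Since $L$ is free on the right, this module has character $\ch V\cdot\ch X$. So $\ch V$ is invertible modulo $\ch\B$.

The square of the antipode of $H$ is the action of the element $t_0\in\TT$ with $t_0(\alpha_i)=q_{ii}^{-1}$. By Proposition \ref{prop:pbw}, $\ch\B$ vanishes at $t_0^{\pm1}$. Evaluating at preimages in $\TT'$, we see that $t_0^{\pm1}$ have non-zero traces on $V$. The action of $t_0$ gives an isomorphism $V\cong V^{**}$, and these traces are the resulting composites $k\to V\ot V^*\to k$ and $k\to V^*\ot V\to k$. Hence $k$ is a summand of both tensor products.

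On the other hand, summing over the characters $\chi$ of $\Gamma$, we have
\[\bigoplus_\chi\sHom_H(V\ot\chi,V)\cong\sEnd_\B(V)\cong\sEnd_\B(k)=k.\]
Moreover $\chi\ot V\cong V\ot\chi$, by rescaling the homogeneous components of $V$. By adjunction, the cores of $V^*\ot V$ and $V\ot V^*$ have simple socles. So both are isomorphic to $k$, and $V$ is endotrivial.

By hypothesis, $V\simeq\Omega^nk$ over $\B$ for some $n$. Replacing $L$ by a bimodule syzygy, we may assume that $V$ is simple. Then $L$ induces a Morita equivalence of the local algebra $\B$, so it comes from an automorphism. Finally, Theorem \ref{thm:bos} shows that $\Omega^nk$ is not simple for $n\neq0$, so the product is direct.
\end{proof}

In characteristic zero, Theorem \ref{thm:stpic} applies to the positive parts $u_q(\mathfrak n)$ of the quantum groups in Corollary \ref{cor:uq}. It also applies to the truncated polynomial algebras $k[y_1,\dots,y_\theta]/(y_1^{N_1},\dots,y_\theta^{N_\theta})$ with $\theta\geqslant2$ and all $N_i\geqslant2$, which are the Nichols algebras underlying tensor products of Taft algebras.

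\end{document}
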